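\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand\A{{\mathcal A}}
\newcommand\Z{{\mathbb Z}}
\newcommand\res{\operatorname{res}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\cl{\operatorname{cl}}
\newcommand\cyc{\operatorname{cyc}}

\title{On the top gradings of the chromatic cohomology of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{quotation}
ABSTRACT. Let $\A_m=\Z[x]/(x^m)$ and let $G$ be a graph with $v$ vertices. Pabiniak, Przytycki and Sazdanovi\'c computed the chromatic cohomology group $H^{1,(m-1)(v-2)+1}_{\A_m}(G)$ for $m=2,3$. We compute it for every graph and every $m\geq 4$, together with all the groups $H^{1,j}_{\A_m}(G)$ above it. For $m\neq 4,6$ the answer depends only on $v$ and on the numbers of triangles, 4-cycles and copies of $K_4$. For $m=4,6$ it also involves mod 2 homology of complexes built from $G$. This proves their conjectures for $m>3$, and shows that $(m-1)(v-2)+1$ is the highest possible grading exactly when $m$ is odd or $m=2$. We then treat every degree $i\geq 2$. For $m\geq 5$, $m\neq 6,8$, the cohomology vanishes above the grading $(m-1)(v-i-1)+1$, and in this grading it is $\Z^{\beta_{i+3}}\oplus\Z_m^{\beta_{i+2}}$. Here $\beta_n$ is the sum of the beta invariants of the induced subgraphs with $n$ vertices. For $m=4,6,8$ the same holds after inverting 2, and fails over $\Z$ for each $i$.
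\end{quotation}

\tableofcontents

\section{Introduction}

In 2004, L.~Helme-Guizon and Y.~Rong categorified the chromatic polynomial by imitating Khovanov's construction for links \cite{HR1}. Their theory is defined over any commutative graded algebra \cite{HR2}, and Przytycki showed that for a polygon it is essentially the Hochschild homology of the algebra \cite{Pr}. For $\A_m=\Z[x]/(x^m)$, a triangle has torsion $\Z_m$ in its first cohomology \cite{HPR}. This led Pabiniak, Przytycki and Sazdanovi\'c \cite{PPS} to study the corresponding group $H^{1,(m-1)(v-2)+1}_{\A_m}(G)$ of an arbitrary graph. They found it for $m=2$ and, in their main theorem, for $m=3$. In the latter case it is given by the cohomology of a cell complex and can have any torsion. For $m>3$ they made six conjectures about particular graphs, and they asked whether $H^{1,j}_{\A_m}(G)$ vanishes in all higher gradings.

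The case $m=2$ is now completely understood: after \cite{PS}, Lowrance and Sazdanovi\'c proved that $H_{\A_2}(G)$ is determined by the chromatic polynomial \cite{LS}. For general $m$ there are bounds on the support of the cohomology \cite{HPR,SS}, smaller complexes which compute it \cite{CS,BCDP}, and relations with configuration spaces \cite{BS,BM}. To our knowledge the group above has not been determined for any $m>3$.

In this paper we determine it for all $m\geq4$ and all graphs (Theorem \ref{T1}). For example, for odd $m\geq5$ and a simple graph $G$,
$$H^{1,(m-1)(v-2)+1}_{\A_m}(G)=\Z^{sq-\cl_4}\oplus\Z_m^{t_3}\oplus\Z_2^{\cl_4},$$
where $t_3$, $sq$ and $\cl_4$ count the triangles, the 4-cycles and the copies of $K_4$ in $G$. The six conjectures follow. The question has a positive answer for odd $m$ (the case $m=5$ was announced in \cite{PPS}) and a negative answer for every even $m\geq4$.

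We then pass from the first group to all the others (Theorem \ref{T2}). For $i\geq2$ and $m\geq4$, $m\neq4,6,8$, we prove that
$$H^{i,(m-1)(v-i-1)+1}_{\A_m}(G)=\Z^{\beta_{i+3}(G)}\oplus\Z_m^{\beta_{i+2}(G)},$$
where $\beta_n(G)$ is the sum of Crapo's beta invariants of the induced subgraphs with $n$ vertices. We also prove that $H^{i,j}_{\A_m}(G)=0$ for larger $j$. This bound is sharp, and replaces the bound $j\leq(m-1)(v-i)$ of \cite{HPR}. For $m=4,6,8$ and $i\geq2$ we obtain these statements only up to 2-primary torsion. In the fifth section we show that extra 2-primary torsion does occur for these three algebras; we do not determine it in general.

As in \cite{PPS}, we calculate in homology. The main step in Section 3 is a reduction from $\A_m$ to $\A_{m-2}$. In Section 4 we use residues, which are borrowed from the theory of hyperplane arrangements \cite{Ar,OS}. Numbered statements of \cite{PPS} and \cite{HPR} refer to the arXiv versions.

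\section{Basic facts about chromatic graph cohomology}

Throughout, $m\geq4$ and $k=m-1$. A graph $G$ has vertex set $V$, edge set $E$ and $v=|V|$ vertices. We write $G[U]$ for the subgraph induced on $U\subset V$, and $K_V$ for the complete graph on $V$.

\subsection{The cochain complex}
For a state $s\subset E$, let $V/s$ be the set of components of the graph $(V,s)$. The chromatic cochain groups are $C^i(G)=\bigoplus_{|s|=i}\A_m^{\otimes V/s}$, with a second grading $j$ given by the polynomial degree. The differential adds one edge to $s$, with the usual signs of a cube. It multiplies two tensor factors if the edge joins two components, and is the identity otherwise. We abbreviate $H^{i,j}_{\A_m}(G)$ to $H^{i,j}(G)$, and use the following facts from \cite{HR2,HPR}.
\begin{enumerate}
\item[(F1)] Every edge $e$ gives an exact sequence of complexes
$$0\to C^{i-1,j}(G/e)\to C^{i,j}(G)\to C^{i,j}(G-e)\to0.$$
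\item[(F2)] A graph with a loop has zero cohomology. Deleting one of two parallel edges induces an isomorphism in cohomology.
\item[(F3)] $H^{i,j}(G)=0$ for $j>k(v-i)$ \cite[Theorem 12]{HPR}.
\item[(F4)] Adding an isolated vertex tensors the complex with $\A_m$.
\end{enumerate}
By (F2) it is enough to consider simple graphs. The gradings which interest us are
$$J_i=J_i(G)=k(v-i-1)+1.$$
Note that $J_{i-1}(G/e)=J_i(G)$ if $e$ is not a loop.

\subsection{The dual chain complex}
Let $M=\Z_N$ with $N\geq2$, and put $M[r]=\{\mu\in M: r\mu=0\}$. We describe the chain complex $C_*(G)=\Hom(C^*(G),M)$ by declaring $x^{k-a}$ to be dual to $x^a$. A chain is then a sum of terms $f\,g_{e_1}\cdots g_{e_i}$. The symbols $g_e$ anticommute and have square zero, and $f$ is a polynomial over $M$ with one variable for each component of $s=\{e_1,\dots,e_i\}$. The $m$th power of every variable is zero. The boundary is
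$$\partial(f\,g_{e_1}\cdots g_{e_i})=\sum_r(-1)^{r-1}h_{e_r}f\;g_{e_1}\cdots\widehat{g_{e_r}}\cdots g_{e_i}.$$
Here $h_e=1$ if $e$ lies on a cycle of $s$. Otherwise $h_e=\sum_{a+b=k}x^ax'^{\,b}$, where $x,x'$ are the variables of the two components into which the removal of $e$ splits a component of $s$. The old variable in $f$ may be replaced by either of them, since $(x-x')h_e=0$. This complex is a version of the Kri\v z model \cite{Kr}; compare \cite{BM}.

If $s$ is a forest with $i$ edges, the grading $J_i+\delta$ corresponds to polynomials of degree $k-1-\delta$. By (F3) and the universal coefficient theorem,
\begin{equation}\label{uct}
H_{i,j}(G;M)=\Hom(H^{i,j}(G),M)\quad\text{for }j\geq J_i,
\end{equation}
and this group is zero for $j\geq J_{i-1}$. We put
$$T_i(G)=H_{i,J_i}(G;M).$$
In particular $T_0(K_V)$ is the group of homogeneous polynomials of degree $k-1$.

A finitely generated abelian group $H$ is determined by the numbers $|\Hom(H,\Z_N)|$, and $H\otimes\Z[\frac12]$ is determined by those with odd $N$. So it will suffice to find the order of $T_i(G)$, and no extension problems will arise.

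\subsection{Residues}
The map $\rho_e:C_i(G)\to C_{i-1}(G/e)$ dual to the inclusion in (F1) sends $fg_eg_s$ to $fg_s$ and kills the states without $e$. It anticommutes with $\partial$. Since $H_{i,J_i(G)}(G/e;M)=0$, we have an exact sequence
\begin{equation}\label{les}
0\to T_i(G-e)\to T_i(G)\xrightarrow{\ \rho_e\ }T_{i-1}(G/e).
\end{equation}

For a loopless graph $G$ on $V$, there is a map $C_*(G)\to C_*(K_V)$ which replaces each edge by the edge of $K_V$ with the same ends. It kills the states containing two parallel edges. It is a chain map, because in the boundary of such a state the two terms omitting one of these edges have opposite images. By (F2) and \eqref{les} it is injective on $T_i(G)$. Composing it with $\rho_e$ gives the \emph{residue}
$$\res_e:C_i(K_V)\to C_{i-1}(K_{V/e}).$$
We write $y_e$ both for the new vertex of $V/e$ and for its variable. For disjoint edges $e,f$ and for a triangle $T$ we have
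\begin{equation}\label{arnold}
\res_f\res_e=-\res_e\res_f,\qquad\sum_{e\subset T}\res_{T/e}\res_e=0.
\end{equation}
The first identity is clear. In the second, a state contributes only if it contains exactly two edges of $T$, and then it contributes two opposite terms. These identities are dual to the relations of Arnold \cite{Ar}.

\begin{lemma}\label{restrict}
Let $G$ be simple and $i\geq1$. Then $T_i(G)$ is the subgroup of $T_i(K_V)$ on which $\res_e$ vanishes for all $e\notin E$. In particular, an element of $T_i(K_V)$ with all residues zero is zero.
\end{lemma}
\begin{proof}
Elements of $T_i(G)$ clearly satisfy the condition. Conversely, suppose that $\gamma\in T_i(G')$ for some $G\subset G'\subset K_V$, and that $\res_e\gamma=0$ for an edge $e$ of $G'$ not in $G$. The map $T_{i-1}(G'/e)\to T_{i-1}(K_{V/e})$ is injective, so $\rho_e\gamma=0$. By \eqref{les}, $\gamma\in T_i(G'-e)$. Remove the edges one at a time. For the last statement take $G$ without edges.
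\end{proof}

\subsection{The beta invariant}
Let $H$ be a simple graph with at least three vertices and with chromatic polynomial $P_H$. Its beta invariant \cite{Cr} is $\beta(H)=|P_H'(1)|$ if $H$ is connected; we put $\beta(H)=0$ otherwise. It is positive exactly when $H$ is 2-connected. By a theorem of Greene and Zaslavsky \cite{GZ}, for any edge $pq$ the number $\beta(H)$ counts the acyclic orientations of $H$ whose only source is $p$ and whose only sink is $q$. Put
$$\beta_n=\beta_n(G)=\sum_{|U|=n}\beta(G[U]).$$
Let $t_3$, $sq$ and $\cl_n$ be the numbers of triangles, 4-cycles and copies of $K_n$ in $G$. A graph with four vertices and $r$ perfect matchings has beta invariant $\max(r-1,0)$. Thus $\beta_3=t_3$ and $\beta_4=sq-\cl_4$.

\section{Computation of $H^{1,j}_{\A_m}(G)$ for $j\geq(m-1)(v-2)+1$}

Two simplicial complexes appear in the answer. The first is the clique complex $X$, whose simplices are the complete subgraphs of $G$. Let $\cyc_r$ be the dimension of its space of $r$-cycles over $\Z_2$. The second, $Y$, is obtained from the 2-skeleton $X^{(2)}$ by adding, with all its faces, a tetrahedron on every set of four vertices which contains a triangle of $G$. Define
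$$\epsilon_m(G)=\begin{cases}
\cl_4&m\text{ odd},\\
(v-3)\cl_4&m\geq8\text{ even},\\
(v-3)\cl_4-\cl_5+\cyc_3&m=6,\\
\dim H_3(Y,X^{(2)};\Z_2)&m=4,
\end{cases}
\qquad
\epsilon'_m(G)=\begin{cases}
0&m\text{ odd},\\
\cl_4&m\geq6\text{ even},\\
\cyc_2&m=4.
\end{cases}$$

\begin{theorem}\label{T1}
Let $m\geq4$, let $G$ be a simple graph, and let $J_1=(m-1)(v-2)+1$. Then:
\begin{enumerate}
\item[(0)] $H^{0,J_1}_{\A_m}(G)$ is free abelian of rank
$$\binom{v+2m-4}{2m-3}-v\binom{v+m-4}{m-3}-|E|\binom{v+m-4}{m-2}+sq-\cl_4.$$
\item[(1)] $H^{1,J_1}_{\A_m}(G)=\Z^{sq-\cl_4}\oplus\Z_m^{t_3}\oplus\Z_2^{\epsilon_m(G)}$.
\item[(2)] $H^{1,J_1+1}_{\A_m}(G)=\Z_2^{\epsilon'_m(G)}$, and $H^{1,j}_{\A_m}(G)=0$ for $j>J_1+1$.
\end{enumerate}
\end{theorem}

We will prove it in the following homological form.

\begin{theorem}\label{T1h}
$|T_1(G)|=|M|^{\beta_4}\,|M[m]|^{\beta_3}\,|M[2]|^{\epsilon_m(G)}$. The group $H_{1,J_1+\delta}(G;M)$ is $M[2]^{\epsilon'_m(G)}$ for $\delta=1$, and is zero for $\delta\geq2$.
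\end{theorem}

The plan is to write down some explicit cycles, and then to filter all cycles by the number of vertices involved in a single term. Each stage of the filtration is controlled by linear equations on a subset of $V$. After subtracting 1 from all exponents, these become the equations for $\A_{m-2}$.

\subsection{Syzygies}
For $\delta\geq0$ there are no 2-chains of grading $J_1+\delta$. So $H_{1,J_1+\delta}(G;M)$ is the group of 1-cycles, which we call \emph{syzygies of defect $\delta$}. The defect is zero unless we say otherwise.

For a 1-chain $\phi$ and a vector $b$ of nonnegative integers indexed by $V-e$, let $\phi_e(b)$ be the coefficient of $y_e^{\,k-1-\delta-|b|}x^bg_e$ in $\phi$. We put $\phi_e(b)=0$ if $|b|>k-1-\delta$ or if the pair $e$ is not an edge. Vectors are written additively, so that $b=2w+z$ means $x^b=x_w^2x_z$. Taking the coefficient of $x^a$ in $\partial\phi$, we see that $\phi$ is a syzygy if and only if
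\begin{equation}\label{E}
\sum_e\phi_e(a|_{V-e})=0\qquad\text{for all }a\in\{0,\dots,k\}^V\text{ with }|a|=2k-1-\delta.
\end{equation}
Only the \emph{active} pairs $e=pu$, those with $a_p+a_u\geq k$, contribute to the sum.

Here are four families of solutions. Each is attached to a set of three or four vertices. The formula given applies when $e$ and the support of $b$ lie in this set, and all other coefficients are zero. So we need only check \eqref{E} for $a$ supported in the set. If the set $Q$ has four elements and $|a|=2k-1$, then exactly one pair from each of the three perfect matchings of $Q$ is active. Three pairs chosen in this way form a star or a triangle.

\begin{enumerate}
\item[(i)] \emph{Square syzygies.} Let $|Q|=4$. Assign elements of $M$ with sum zero to the three perfect matchings of $Q$, giving zero to every matching not contained in $G$. Let $\phi_e(b)=\mu_e$ be the element assigned to the matching containing $e$. These syzygies form a group $M^{\beta(G[Q])}$.

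\item[(ii)] \emph{Triangle syzygies.} For a triangle $T=\{p,u,w\}$ and $\lambda\in M[m]$, let $\phi_{pu}(tw)=(k-t)\lambda$ for $0\leq t\leq k$, and likewise for the other two edges. The sum in \eqref{E} is $(3k-|a|)\lambda=m\lambda=0$. We denote this syzygy by $\lambda\tau_T$.

\item[(iii)] Let $G[Q]=K_4$, fix a triangle $T_0\subset Q$, and let $\theta\in M[2]$. Define $\theta\omega_Q$ by $\phi_e(b)=(|b|+[e\subset T_0])\theta$, where the bracket is 1 if the condition holds and 0 otherwise. Over a star with centre $p$, the numbers $|b|$ add up to $2(|a|-a_p)$, and an even number of the edges lie in $T_0$. Over the triangle $Q-z$ they add up to $|a|+2a_z$, which is odd, and an odd number of the edges lie in $T_0$. So \eqref{E} holds.

\item[(iv)] Let $m$ be even, $G[Q]=K_4$ and $\nu\in M[2]$. Define $\nu\kappa_Q$, of defect 1, by $\phi_e(b)=|b|\nu$ for $|b|\leq k-2$. The formula is also valid for $|b|=k-1$, which is even. Given $a$ with $|a|=2k-2$, choose from each matching a pair with $|b|\leq k-1$; the other pair is not active. The two sums computed in (iii) are now both even, so \eqref{E} holds. For every vertex $q\notin Q$, the product $\nu x_q\kappa_Q$ is a syzygy of defect zero.
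\end{enumerate}

\subsection{The filtration by levels}
Let $\delta=0$. The \emph{carrier} of a coefficient $\phi_e(b)$ is the union of $e$ and the support of $b$, and its \emph{level} is the size of the carrier. Let $F_n\subset T_1(G)$ consist of the syzygies whose coefficients of level greater than $n$ vanish.

If $a$ has support $U$, the term of \eqref{E} indexed by $e$ has carrier $U\cup e$. Hence for $\phi\in F_n$ and $|U|=n$, the coefficients with carrier $U$ satisfy
\begin{equation}\label{L}
\sum_{e\subset U}\phi_e(a|_{U-e})=0\qquad\text{for all }a\in\{1,\dots,k\}^U\text{ with }|a|=2k-1.
\end{equation}
Let $L_U$ be the group of solutions of \eqref{L}, again with $\phi_e=0$ for pairs which are not edges. Taking leading parts gives an embedding
$$F_n/F_{n-1}\hookrightarrow\bigoplus_{|U|=n}L_U.$$

We find its image by induction on $m$. Along the way we prove the following two statements, which are assumed for $m-2$ when $m\geq6$.
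\begin{enumerate}
\item[(A$_m$)] Every syzygy of $K_4$ is a sum of a square syzygy, a syzygy $\theta\omega_Q$, and triangle syzygies.
\item[(B$_m$)] No graph has a nonzero syzygy of defect at least 2. The syzygies of $K_5$ of defect 1 are zero for odd $m$, and are sums of syzygies $\nu\kappa_Q$ for even $m$.
\end{enumerate}

\medskip\noindent\textbf{Step 1} (levels two and three).
If $|U|=2$, the vector $a=(k,k-1)$ shows that $L_U=0$. Let $U=\{p,u,w\}$. Put $\alpha_w(t)=\phi_{pu}(tw)$ and define $\alpha_p,\alpha_u$ similarly; all three vanish at $t=k$. The left side of \eqref{L} is
$$\ell(a_p,a_u,a_w)=\alpha_p(a_p)+\alpha_u(a_u)+\alpha_w(a_w).$$
Comparing $\ell(k,k-1-t,t)$ with $\ell(k-1,k-1-t,t+1)$ gives
$$\alpha_w(t)-\alpha_w(t+1)=\alpha_p(k-1)\qquad(1\leq t\leq k-2),$$
and the same holds for every permutation of the vertices. As $k\geq3$, we may take $t=1$. This shows that $\alpha_p(k-1)$, $\alpha_u(k-1)$ and $\alpha_w(k-1)$ have a common value $\lambda$. So each of the three functions is $(k-t)\lambda$, and \eqref{L} becomes $m\lambda=0$. If $U$ is not a triangle then $\lambda=0$. Thus $F_3$ is generated by the triangle syzygies, and $|F_3|=|M[m]|^{\beta_3}$.

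We will also use the following remark. For any 1-chain with no coefficients of level above three, and any $a$ with support $U$, the coefficient of $x^a$ in the boundary is $\ell(a)$.

\medskip\noindent\textbf{Step 2} (the algebra $\A_4$).
Here $k=3$ and all levels are at most four. On $U=\{1,2,3,4\}$ there is one unknown $\phi_e$ for each edge, and \eqref{L} says that the sum at each vertex is zero. It follows that
$$2(\phi_{12}-\phi_{34})=0,\qquad(\phi_{13}-\phi_{24})+(\phi_{14}-\phi_{23})=0,$$
for every labelling. So $\theta_U=\phi_e-\phi_{U-e}$ lies in $M[2]$ and does not depend on $e$. The solutions with $\theta_U=0$ are the leading parts of square syzygies.

If $G[U]$ has no triangle, it lies in a star or in a 4-cycle. In the first case the solution is zero, and in the second some matching has no edge in $G$; either way $\theta_U=0$. If $G[U]$ has a triangle $T$, then any $\theta_U\in M[2]$ is realized by $\theta_U$ times the indicator function of the edges of $T$. For $G=K_4$ and $T=T_0$ this is the leading part of $\theta_U\omega_U$, which with Step 1 proves (A$_4$).

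It remains to see which leading parts come from syzygies. For each tetrahedron $U=T\cup\{q\}$ of $Y$, with a chosen triangle $T$, put
$$\zeta_U=\sum_{e\subset T}(x_q+x_{T-e})(x_q+y_e)\,g_e.$$
Its part of level four is the indicator function of $T$. For $W=\{p,u,w\}$ let $\Lambda_W=x_px_u^2x_w^2+x_p^2x_ux_w^2+x_p^2x_u^2x_w$. Modulo 2, with sums over the edges $e=pu$ of $T$,
\begin{gather*}
\partial\sum g_e=\sum(x_p^2x_u+x_px_u^2),\qquad
\partial\sum(x_{T-e}+y_e)g_e=\sum x_p^2x_u^2,\\
\partial\sum x_{T-e}\,y_e\,g_e=\Lambda_T.
\end{gather*}
Therefore $\partial\zeta_U=\sum_{W\subset U}\Lambda_W$, summed over the four faces of $U$.

Up to square syzygies, every syzygy has the form $\sum\theta_U\zeta_U+\phi'$ with $\phi'$ of level at most three. Let $\sum c_WW$ be the simplicial boundary of $\sum\theta_UU$. We need $\partial\phi'=\sum c_W\Lambda_W$. If $c_W=0$ for all $W$ which are not triangles of $G$, the last displayed formula provides such a $\phi'$. Conversely, let $\phi'$ exist and let $W=\{p,u,w\}$ with $pu\notin E$. Then $\alpha_w=0$, so
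$$\ell(2,2,1)+\ell(1,1,3)=\ell(2,1,2)+\ell(1,2,2).$$
This reads $c_W=2c_W$, whence $c_W=0$. So the possible $(\theta_U)$ are exactly the 3-cycles of $(Y,X^{(2)})$ over $M[2]$, and $|F_4/F_3|=|M|^{\beta_4}|M[2]|^{\epsilon_4(G)}$.

Positive defects can be read off from \eqref{E}. For $\delta=2$, the vectors $a=2p+u$ give $\phi=0$, and for $\delta>2$ there are no 1-chains. For $\delta=1$, the vectors $2p+2u$ give $\phi_{pu}(0)=0$. The vectors $2p+u+w$ give $\phi_{pu}(w)+\phi_{pw}(u)=0$. So $\phi_{pu}(w)$ is an element $\theta_T\in M[2]$ depending only on $T=\{p,u,w\}$, and it is zero unless $T$ is a triangle. The vectors $3p+u$ say that $\sum\theta_TT$ is a 2-cycle of $X$, and the remaining vectors have no active pair. The syzygy $\kappa_Q$ corresponds to the boundary of the tetrahedron $Q$, and such boundaries span the 2-cycles when $G=K_5$. This proves (B$_4$) and Theorem \ref{T1h} for $m=4$.

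\medskip\noindent\textbf{Step 3} (the algebra $\A_5$).
Here $k=4$ and all levels are at most five. For $|U|=5$ the vectors $a=(2,2,1,1,1)$ give $L_U=0$.

Let $U=\{1,2,3,4\}$, and for the moment allow all six pairs. For $e=U-\{w,z\}$ put $A_{wz}=\phi_e(w+z)$ and $B_{wz}=\phi_e(w+2z)$. The equations \eqref{L} are
$$A_{12}+A_{13}+A_{23}=0,\qquad A_{12}+B_{13}+B_{23}=0,\qquad B_{12}+B_{13}+B_{14}=0,$$
for every labelling. Put $D_{wz}=B_{wz}-A_{wz}$. The first two equations give $D_{13}=-D_{23}=D_{43}=-D_{13}$. So $D_{wz}$ lies in $M[2]$ and depends only on $z$. The last two give
$$2A_{12}=-(B_{13}+B_{14})-(B_{23}+B_{24})=B_{12}+B_{21},$$
that is, $D_{12}+D_{21}=0$. Hence all the $D_{wz}$ equal one element $\theta\in M[2]$.

After subtracting the leading part of $\theta\omega_U$, each $\phi_e$ is constant, and the constants have sum zero on every star and every triangle. Comparing a star with a triangle shows that opposite pairs have the same constant. So what is left is the leading part of a square syzygy.

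If some pair $e\subset U$ is not an edge, then $\phi_e=0$ forces $\theta=0$. Thus every element of $L_U$ comes from a syzygy of $G[U]$, and $|F_4/F_3|=|M|^{\beta_4}|M[2]|^{\cl_4}$.

\medskip\noindent\textbf{Step 4} (reduction to $\A_{m-2}$).
From now on $m\geq6$. Let $|U|=n\geq4$ and $k'=k-2$. Subtract 1 from every entry of the vectors $a$ and $b$ in \eqref{L}, obtaining $a'$ and $b'$. The conditions on these vectors become
$$|b'|\leq k'-1-(n-4),\qquad|a'|=2k'-1-(n-4),\qquad a'\in\{0,\dots,k'+1\}^U.$$
The equations in which no entry of $a'$ equals $k'+1$ are exactly the equations \eqref{E} for the algebra $\A_{m-2}$ and the defect $n-4$. So $L_U$ is the group of those syzygies of $K_U$ over $\A_{m-2}$, of defect $n-4$, which vanish on the non-edges of $G$ and satisfy the \emph{extra equations}, in which some entry of $a'$ is $k'+1$.

\medskip\noindent\textbf{Step 5} (levels five and higher).
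By (B$_{m-2}$), we have $L_U=0$ for $n\geq6$, and also for $n=5$ if $m$ is odd. Let $n=5$ and let $m$ be even. The shift of Step 4 takes the leading part of $x_q\kappa_{U-q}$ to the syzygy $\kappa_{U-q}$ over $\A_{m-2}$. So by (B$_{m-2}$) every element of $L_U$ is the leading part of a syzygy
$$\sum_{q\in U}\nu_q\,x_q\kappa_{U-q},\qquad\nu_q\in M[2],$$
of the complete graph $K_U$.

Suppose that $m\geq8$. For $U-e=\{q,w,z\}$ we have $\phi_e(q+2w+3z)=\nu_q$. So the $\nu_q$ are unique, and $\nu_q=0$ unless $G[U-q]=K_4$. Hence the displayed sum is a syzygy of $G$, and $|F_5/F_4|=|M[2]|^{(v-4)\cl_4}$.

Suppose that $m=6$. For $U-e=\{p,q,w\}$ we have $\phi_e(p+q+w)=0$ and $\phi_e(p+q+2w)=\nu_p+\nu_q$. So $\nu$ is unique up to adding a constant, and $\phi_e=0$ exactly when $\nu$ is constant on $U-e$. If $G[U]=K_5$, then $L_U=M[2]^4$. Otherwise fix a non-edge $e_0\subset U$ and normalize $\nu$ to vanish on $U-e_0$. If $U-q$ contains a non-edge $e$, then the three-element set $U-e$ contains $q$ and meets $U-e_0$, so $\nu_q=0$. Conversely, if $G[U-q]=K_4$ then $q\in e_0$, and $\nu_q$ can be chosen freely. Again every element of $L_U$ comes from a syzygy of $G[U]$, and $|F_5/F_4|=|M[2]|^{(v-4)\cl_4-\cl_5}$.

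\medskip\noindent\textbf{Step 6} (level four).
Let $n=4$, and for the moment allow all six pairs. By (A$_{m-2}$), a shifted solution is the sum of a square syzygy, a syzygy $\theta\omega_U$, and $\sum_{z\in U}\lambda_z\tau_{U-z}$ with $(k'+1)\lambda_z=0$. The shift changes $|b|$ by 2. So the first two summands are the shifted leading parts of the corresponding syzygies over $\A_m$, and they satisfy the extra equations.

Consider an extra equation, with $a'_p=k'+1$. The other three entries of $a'$ have sum $k'-2$. The syzygy $\lambda_z\tau_{U-z}$ contributes only if $a'_z=0$, and then it contributes $(2k'-(k'-2))\lambda_z=\lambda_z$. So the equation is
$$\sum_{z\,:\,a'_z=0}\lambda_z=0.$$
If $m\geq7$, then $k'-2\geq2$ and we can make any prescribed entry the only zero entry. Hence all the $\lambda_z$ vanish. If $m=6$, the equations are $\lambda_w+\lambda_z=0$ for $w\neq z$, so all the $\lambda_z$ equal one element $\lambda\in M[2]$. Undoing the shift, we get one more solution $\lambda\xi_U$, where
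$$\xi_U=\sum_{U=e\cup\{w,z\}}(x_w^3x_z+x_wx_z^3)\,g_e.$$

On any pair $e$, the coefficients at $b=w+z$, $w+2z$ and $w+3z$ determine $\mu_e$, $\theta$ and (for $m=6$) $\lambda$. So the decomposition is unique, and $\theta=\lambda=0$ unless $G[U]=K_4$. For $m\geq7$ we conclude that every element of $L_U$ comes from a syzygy of $G[U]$, and that $|F_4/F_3|=|M|^{\beta_4}|M[2]|^{\cl_4}$.

\medskip\noindent\textbf{Step 7} (the algebra $\A_6$).
For a triangle $T$, let $\Gamma_T$ be the sum of the six monomials in its variables with exponents $5,3,1$. In $\partial\xi_Q$, each monomial with exponents $4,3,1,1$ or $3,3,2,1$ occurs twice. So $\partial\xi_Q=\sum_{T\subset Q}\Gamma_T$ modulo 2. Thus $\sum\lambda_Q\xi_Q$ is a syzygy whenever $\sum\lambda_QQ$ is a 3-cycle of $X$ over $M[2]$.

Conversely, suppose that $\sum\lambda_Q\xi_Q+\phi'$ is a syzygy, with $\phi'$ of level at most three. Let $\sum c_TT$ be the boundary of $\sum\lambda_QQ$. Then $\partial\phi'=\sum c_T\Gamma_T$. Apply to $\phi'$, on the triangle $T$, the identity
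$$\ell(5,3,1)+\ell(4,2,3)+\ell(3,4,2)=\ell(5,2,2)+\ell(4,4,1)+\ell(3,3,3).$$
It holds for any three functions $\alpha_p,\alpha_u,\alpha_w$, and it gives $c_T=0$. Hence $|F_4/F_3|=|M|^{\beta_4}|M[2]|^{\cl_4+\cyc_3}$ for $m=6$.

\medskip
We collect what the steps have shown, and complete the induction.

\begin{lemma}[Main Lemma]\label{main}
Let $m\geq5$.
\begin{enumerate}
\item[(a)] $T_1(G)$ has the order stated in Theorem \ref{T1h}. It is generated by the square syzygies, the triangle syzygies and the $\theta\omega_Q$, together with the $\nu x_q\kappa_Q$ if $m$ is even, and the sums $\sum\lambda_Q\xi_Q$ over 3-cycles of $X$ if $m=6$.
\item[(b)] There are no nonzero syzygies of defect $\delta\geq2$, and none of defect 1 if $m$ is odd. If $m$ is even, every syzygy of defect 1 is uniquely a sum $\sum_Q\nu_Q\kappa_Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) combines the descriptions of the quotients $F_n/F_{n-1}$ in Steps 1 and 3--7.

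For (b), let $\phi$ have defect $\delta$ with $1\leq\delta\leq k-1$; for larger $\delta$ there are no 1-chains. Add an isolated vertex $q$ to $G$. Then $x_q^\delta\phi$ is a syzygy of defect zero of the new graph, and we apply (a) to it. The only generators involving $x_q$ are the $\nu x_q\kappa_Q$. Comparing coefficients of $x_q^\delta$ gives everything except uniqueness. Uniqueness holds because $k\geq5$ for even $m$, so that $\phi_e(w+2z)=\nu_{e\cup\{w,z\}}$.

Statement (A$_m$) is the case $G=K_4$ of (a), and (B$_m$) is contained in (b). Since $m=4$ was settled in Step 2 and $m=5$ used no inductive hypothesis, the induction is complete.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T1h}]
Theorem \ref{T1h} is Step 2 together with the Main Lemma. It holds for all $N$, so parts (1) and (2) of Theorem \ref{T1} follow from \eqref{uct}. The group $H^{0,J_1}(G)$ is a subgroup of the free group $C^{0,J_1}(G)$. Its rank is given by the Euler characteristic, since the first two terms in (0) give the rank of $C^{0,J_1}(G)$, the third accounts for $C^{1,J_1}(G)$, and there are no other cochains in this grading.
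\end{proof}

\subsection{Consequences}

\begin{corollary}
Let $m\geq4$. If $m$ is odd, then $H^{1,j}_{\A_m}(G)=0$ for all $G$ and all $j>(m-1)(v-2)+1$. If $m$ is even, then $H^{1,2m}_{\A_m}(K_4)=\Z_2$, so this bound fails by one.
\end{corollary}

For $m=2,3$ the bound holds by \cite{PPS}. Theorem \ref{T1} also shows that $m=3$ is the only value for which arbitrary torsion occurs in the grading $J_1$.

\begin{corollary}
For $m\geq4$ and $n\geq4$,
$$H^{1,(m-1)(n-2)+1}_{\A_m}(K_n)=\Z^{2\binom n4}\oplus\Z_m^{\binom n3}\oplus\Z_2^{\epsilon}.$$
Here $\epsilon=\binom n4$ if $m$ is odd or $m=4$, $\epsilon=(n-3)\binom n4$ if $m\geq8$ is even, and $\epsilon=(n-3)\binom n4-\binom n5+\binom{n-1}4$ if $m=6$.
\end{corollary}
\begin{proof}
For $K_n$ we have $sq=3\binom n4$ and $\cyc_3=\binom{n-1}4$, and $Y$ is the 3-skeleton of $X$.
\end{proof}

\begin{corollary}
Conjectures 8.7--8.12 of \cite{PPS} are true.
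\end{corollary}
\begin{proof}
The cases $m=2,3$ are contained in \cite{PPS}. Conjectures 8.8, 8.11 and 8.12 concern $K_n$ over $\A_5$, and $K_4$ and $K_5$ over all $\A_m$. They are cases of the preceding corollary. In particular, for $K_5$ we get $\epsilon=5$ if $m$ is odd or $m=4$, and $\epsilon=10$ for even $m\geq6$, in agreement with the machine computations reported there for $m\leq9$.

Conjectures 8.9 and 8.10 predict $\Z\oplus\Z_m^2$ for a square with a diagonal, and $\Z\oplus\Z_m$ for a square and a triangle glued along an edge. These graphs have one 4-cycle, no $K_4$, and two triangles or one. In both, every tetrahedron of $Y$ has a face outside $X$ which lies in no other tetrahedron. So $\epsilon_m=0$ also for $m=4$.

Conjecture 8.7 concerns, for $m=5$, the wheel with $n>4$ rim vertices, the wheel without one rim edge, and the wheel without one spoke. These graphs contain no $K_4$, and $(t_3,sq)$ is $(n,n)$, $(n-1,n-2)$ and $(n-2,n-2)$ respectively. So the group is $\Z_5^{t_3}\oplus\Z^{sq}$, as predicted.\footnote{Two values in the footnote to that conjecture appear to be misprinted. The value for $W_3=K_4$ disagrees with Conjecture 8.11, and $W_4^{in}$ has three 4-cycles, so its group has rank three.}
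\end{proof}

\section{Computation of $H^{i,(m-1)(v-i-1)+1}_{\A_m}(G)$ for $i\geq2$}

In higher degrees the 2-torsion produced by $K_4$ disappears, except for three algebras.

\begin{theorem}\label{T2}
Let $m\geq4$ and $i\geq2$, let $G$ be a simple graph, and let $J_i=(m-1)(v-i-1)+1$. Then:
\begin{enumerate}
\item[(1)] If $m\neq4,6,8$, then
$$H^{i,J_i}_{\A_m}(G)=\Z^{\beta_{i+3}(G)}\oplus\Z_m^{\beta_{i+2}(G)}\qquad\text{and}\qquad H^{i,J_i+1}_{\A_m}(G)=0.$$
\item[(2)] If $m=4,6,8$, both equalities hold after tensoring with $\Z[\frac12]$.
\item[(3)] For every $m\geq4$, $H^{i,j}_{\A_m}(G)=0$ for $j>J_i+1$.
\end{enumerate}
\end{theorem}

Call $M=\Z_N$ \emph{admissible} if $m\neq4,6,8$ or $N$ is odd. The homological form of the theorem is as follows.

\begin{theorem}\label{T2h}
If $M$ is admissible and $i\geq2$, then $|T_i(G)|=|M|^{\beta_{i+3}}\,|M[m]|^{\beta_{i+2}}$.
\end{theorem}

We will show that $T_i(K_V)$ is generated by classes supported on polygons, and then cut out $T_i(G)$ using Lemma \ref{restrict}. Admissibility is not needed in the first subsection.

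\subsection{Polygon classes}
Put
$$S(x,x',x'')=\sum_{a+b+c=k-1}x^ax'^{\,b}x''^{\,c},\qquad D(x,x')=\sum_{c=0}^{k-1}(c+1)x^cx'^{\,k-1-c}.$$
Note that $D(x,x')\equiv-D(x',x)$ modulo $m$.

Let $\pi=(u_1,\dots,u_n)$ be an ordering of a set $U\subset V$. Consider the polygon with edges $e_r=u_ru_{r+1}$, where $u_{n+1}=u_1$. Let $g^{ab}$ and $g^{abc}$ denote the product $g_{e_1}\cdots g_{e_n}$ with the indicated factors omitted. Define
$$\sigma_\pi=\sum_{a<b<c}(-1)^{a+b+c}S_{abc}\,g^{abc}\quad(n\geq3),\qquad
\tau_\pi=\sum_{a<b}(-1)^{a+b}D_{ab}\,g^{ab}\quad(n\geq2).$$
Here $S_{abc}$ is $S$ evaluated at the variables of the three arcs left after removing $e_a,e_b,e_c$. Likewise $D_{ab}=D(x,x')$, where $x$ belongs to the arc $u_{a+1},\dots,u_b$ and $x'$ to the other arc. For $n=4$ the chain $\sigma_\pi$ is a square syzygy, and for $n=3$ the chain $\tau_\pi$ is $\tau_U$ modulo $m$.

The chain $\sigma_\pi$ is a cycle. Indeed, in $\partial\sigma_\pi$ the coefficient of the state omitting four edges has four terms with alternating signs. Up to sign, it is the boundary of a square syzygy on the four arcs. Similarly $\lambda\tau_\pi$ is a cycle for $\lambda\in M[m]$. For the state omitting $e_a,e_b,e_c$ with $a<b<c$, use the antisymmetry of $D$ to put the variable of the arc being split in the first place. All three terms then have the sign $(-1)^{a+b+c}$, and they form the boundary of a triangle syzygy. The homology of a polygon is known from \cite{Pr}; we need these representatives for their residues.

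The residues of $\sigma_\pi$ and $\tau_\pi$ vanish along edges which are not in the polygon. Let $\pi/r$ be obtained by merging $u_r$ and $u_{r+1}$, with the merged vertex placed first if $r=n$. Then
\begin{equation}\label{respol}
\res_{e_r}\sigma_\pi=(-1)^r\sigma_{\pi/r}\quad(n\geq4),\qquad\res_{e_r}\tau_\pi=(-1)^{r-1}\tau_{\pi/r}\quad(n\geq3).
\end{equation}
To check the signs, note that moving $g_{e_r}$ to the front gives $(-1)^{r-1}$, and one more sign for each omitted index below $r$. Renumbering gives one sign for each omitted index above $r$.

Fix $i\geq0$. If $|U|=i+3$, put $[\pi]=\sigma_\pi$ and $M_U=M$. If $|U|=i+2$, put $[\pi]=\tau_\pi$ and $M_U=M[m]$. Let $\Sigma^i_U\subset T_i(K_V)$ be generated by the classes $\mu[\pi]$, where $\mu\in M_U$ and $\pi$ is an ordering of $U$. From now on $U$ ranges over sets of these two sizes. By \eqref{respol}, $\res_e$ maps $\Sigma^i_U$ into $\Sigma^{i-1}_{U/e}$ if $e\subset U$, and to zero otherwise.

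\begin{lemma}\label{direct}
For $i\geq1$ the sum of the groups $\Sigma_U^i$ is direct. For $i=0$ the sum over the sets $U$ containing a fixed vertex $p$ is direct.
\end{lemma}
\begin{proof}
For $i=0$ the generators are $\mu S(x_p,x_w,x_z)$ and $\lambda D(x_p,x_w)$. In a sum of these, we recover each $\mu$ as the coefficient of $x_p^{k-3}x_wx_z$, and then each $\lambda$ from the coefficient of $x_w^{k-1}$.

Let $i\geq1$ and $\sum\gamma_U=0$, with $\gamma_U\in\Sigma^i_U$. The sets $U/e$ with $U\supset e$ are distinct and all contain $y_e$. By induction $\res_e\gamma_U=0$ for all $e$ and $U$. So $\gamma_U=0$ by Lemma \ref{restrict}.
\end{proof}

Part (a) of the next lemma is an analogue of the Kleiss--Kuijf basis for Parke--Taylor factors \cite{KK}.

\begin{lemma}\label{basis}\
\begin{enumerate}
\item[(a)] Let $p\neq q$ be vertices of $U$. Every element of $\Sigma^i_U$ is uniquely a sum $\sum\mu_\pi[\pi]$ over the orderings which begin with $p$ and end with $q$. For $i\geq1$, the residues along the edges $pu$ with $u\in U-\{p,q\}$ give an isomorphism $\Sigma_U^i\to\bigoplus_u\Sigma^{i-1}_{U/pu}$.
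\item[(b)] Let $i\geq2$ and $\gamma\in T_i(K_V)$. If $\res_e\gamma\in\sum_{U\supset e}\Sigma^{i-1}_{U/e}$ for every edge $e$, then $\gamma\in\sum_U\Sigma^i_U$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $i$; for $i=0$ part (a) is clear. Let $i\geq1$. Choose $p,q$ in each $U$, and let $\Sigma'_U$ be the group of sums $\sum\mu_\pi[\pi]$ over the orderings from $p$ to $q$. The residue along $pu$ picks out the orderings with $u_2=u$ and contracts their first edge. By (a) for $i-1$, the coefficients $\mu_\pi$ are unique, and the residues give an isomorphism $\Sigma'_U\to\bigoplus_u\Sigma^{i-1}_{U/pu}$.

For $i=1$ we have $\Sigma'_U=\Sigma^1_U$. Indeed, all orderings of a triangle give the same syzygy, and the two 4-cycles through $pq$ generate the square syzygies on a set of four vertices.

Let $i\geq2$ and let $\gamma$ be as in (b). We show that $\gamma\in\sum\Sigma'_U$. This proves (b), and with Lemma \ref{direct} it also gives $\Sigma'_U=\Sigma^i_U$.

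Write $\res_e\gamma=\sum_{U\supset e}\gamma^e_U$ with $\gamma^e_U\in\Sigma^{i-1}_{U/e}$. After subtracting an element of $\sum\Sigma'_U$, we may assume that $\gamma_U^{pu}=0$ for every $U$ and every $u\in U-\{p,q\}$. By Lemma \ref{direct} for $i-2$, the identities \eqref{arnold} hold separately for each $U$:
$$\res_f\gamma_U^e=-\res_e\gamma_U^f\quad(e,f\subset U\text{ disjoint}),\qquad\sum_{e\subset T}\res_{T/e}\gamma^e_U=0\quad(T\subset U).$$

Let $e\subset U$ with $p\notin e$. Apply (a) to $U/e$, with the ends $p$ and the image $\bar q$ of $q$. To prove that $\gamma_U^e=0$, we must show that its residue along $pw$ vanishes for each $w\in U/e$ other than $p$ and $\bar q$. If $w\neq y_e$, this residue is $-\res_e\gamma_U^{pw}=0$. If $w=y_e$, then $q\notin e$, and the residue vanishes by the identity for the triangle $e\cup\{p\}$.

The only edge left is $e=pq$. Apply (a) to $U/e$, with the ends $u$ and $y_e$ for some $u\in U-e$. The relevant residues are $\res_{uw}\gamma_U^e=-\res_e\gamma_U^{uw}=0$. So all the $\gamma_U^e$ vanish, and $\gamma=0$ by Lemma \ref{restrict}.
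\end{proof}

\begin{lemma}\label{count}
For $i\geq1$, the intersection of $T_i(G)$ with $\bigoplus_U\Sigma^i_U$ has order $|M|^{\beta_{i+3}}|M[m]|^{\beta_{i+2}}$.
\end{lemma}
\begin{proof}
By Lemmas \ref{restrict} and \ref{direct} we may treat each $U$ separately. We must show that the elements $\gamma\in\Sigma_U^i$ with zero residue along all non-edges of $G[U]$ form a group $M_U^{\beta(G[U])}$. If $G[U]$ has no edge, then $\gamma=0$.

Otherwise choose an edge $pq$, and write $\gamma=\sum\operatorname{sgn}(\pi)\mu_\pi[\pi]$ over the orderings from $p$ to $q$. Here the sign is taken relative to a fixed ordering. By \eqref{respol} and Lemma \ref{basis}(a), the conditions are these:
\begin{itemize}
\item $\mu_\pi=0$ if $pu_2\notin E$ or $u_{n-1}q\notin E$;
\item $\mu_\pi=\mu_{\pi'}$ if $\pi'$ is obtained by exchanging two consecutive vertices, other than $p$ and $q$, which are not adjacent in $G$.
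\end{itemize}
Any two linear extensions of a finite poset are connected by exchanges of consecutive incomparable elements. So the second condition says that $\mu_\pi$ depends only on the acyclic orientation which $\pi$ induces on $G[U-\{p,q\}]$.

A vertex occurs as $u_2$ for some ordering inducing a given orientation exactly when it is a source, and as $u_{n-1}$ exactly when it is a sink. So the first condition leaves free precisely those orientations in which every source is adjacent to $p$ and every sink is adjacent to $q$. They correspond to the acyclic orientations of $G[U]$ with only source $p$ and only sink $q$, of which there are $\beta(G[U])$.
\end{proof}

\subsection{Polygon classes generate}
The essential case is $i=2$, where we use the Main Lemma.

\begin{lemma}\label{key}
Let $M$ be admissible and $\gamma\in T_2(K_V)$. For every edge $e$, the syzygy $\res_e\gamma$ of $K_{V/e}$ is a sum of square and triangle syzygies on sets containing $y_e$.
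\end{lemma}
\begin{proof}
For disjoint edges $e,f$, let $P^e_f=\res_f\res_e\gamma$. This is the polynomial which multiplies $g_f$ in $\res_e\gamma$. Its variables are $y_e$, $y_f$ and the $x_w$ with $w\notin e\cup f$. By \eqref{arnold},
$$P^e_f=-P^f_e.$$

First let $m=4$, so that $N$ is odd. By Steps 1 and 2 of Section 3, $\res_e\gamma$ is a sum of square syzygies. For disjoint pairs $e$, $f$ and $f'=wz$, let $\mu(e,f,f')$ be the coefficient of $x_wx_z$ in $P^e_f$. It is symmetric in the last two arguments and antisymmetric in the first two. Hence $2\mu=0$, so $\mu=0$, and the squares avoiding $y_e$ do not occur.

Now let $m\geq5$. Write each $\res_e\gamma$ in terms of the generators of the Main Lemma. By admissibility there are no terms $\xi_Q$, and the terms $\nu x_q\kappa_Q$ can occur only for odd $k\geq9$. We remove the unwanted terms in three stages.

\smallskip
(1) \emph{The terms $\nu x_q\kappa_Q$.} By the form of the generators, a monomial of $P^f_e$ contains at most three variables other than $y_e$. If it contains three, it comes from a term $\nu x_{q'}\kappa_{Q'}$, and its exponent of $y_e$ is even.

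Let $\nu x_q\kappa_Q$ be a term of $\res_e\gamma$. Write $Q=f\cup\{w,z\}$ with $y_e\notin f\cup\{z\}$. As $k-7\geq2$, the monomial $y_f^2x_qx_w^3x_z^{k-7}$ has coefficient $(k-4)\nu=\nu$ in $P^e_f$. If $y_e$ is neither $q$ nor $w$, this monomial has four variables other than $y_e$. Otherwise it has three, and an odd exponent of $y_e$. In both cases it does not occur in $P^f_e$, so $\nu=0$. Consequently every $\res_e\gamma$ has level at most four.

\smallskip
(2) \emph{Sets $Q$ of size four with $y_e\notin Q$.} Let the terms of $\res_e\gamma$ attached to $Q$ be a square syzygy $(\mu_f)$ and $\theta\omega_Q$. For $Q=f\cup\{w,z\}$, the monomial $y_fx_wx_z^{k-3}$ does not occur in $P^f_e$, by (1). Taking its coefficient in $P^e_f$, we get
$$\mu_f+(k-2+[f\subset T_0])\theta=0$$
for all six pairs $f\subset Q$. Exactly one of $f$ and $Q-f$ lies in $T_0$, while $\mu_f=\mu_{Q-f}$. So $\theta=0$, and then all $\mu_f=0$.

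\smallskip
(3) \emph{The remaining terms.} Let $T=f\cup\{w\}$ be a triangle avoiding $y_e$, and let $Q=T\cup\{y_e\}$. Let $\lambda\tau_T$ and $\theta\omega_Q$ be the corresponding terms of $\res_e\gamma$. We must show that $\lambda=\theta=0$.

Consider the monomials $y_f^cx_w^{k-1-c}$ for $c=1,2$. In $P^f_e$ they have level four, the same carrier and the same value of $|b|$, so their coefficients are equal. In $P^e_f$, by (2), they come only from the terms attached to $T$ and $Q$, and their coefficients differ by $\lambda-\theta$. Thus $\lambda=\theta$. If $m=5$ this element is killed by 5 and by 2, so it is zero.

If $m\geq6$, consider also $y_ey_f^cx_w^{k-2-c}$ for $c=1,2$. Their coefficients in $P^f_e$ are equal for the same reason, and their coefficients in $P^e_f$ differ by $\theta$. So $\lambda=\theta=0$.
\end{proof}

\begin{proposition}\label{generate}
If $M$ is admissible and $i\geq2$, then $T_i(K_V)=\bigoplus_U\Sigma^i_U$.
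\end{proposition}
\begin{proof}
For $i=2$ combine Lemmas \ref{key} and \ref{basis}(b). Let $i\geq3$ and $\gamma\in T_i(K_V)$. By induction, $\res_e\gamma=\sum\gamma_{W}$ with $W\subset V/e$ and $\gamma_W\in\Sigma_W^{i-1}$.

Suppose that $y_e\notin W$, and let $f\subset W$ be a pair. We have $\res_f\res_e\gamma=-\res_e\res_f\gamma$. Since $\res_f\gamma$ is also a sum of polygon classes, the right side has components only on sets containing $y_e$. The component of the left side on $W/f$ is $\res_f\gamma_W$, which therefore vanishes by Lemma \ref{direct}. This holds for all $f\subset W$, so $\gamma_W=0$ by Lemma \ref{restrict}. Now Lemma \ref{basis}(b) applies to $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T2} and \ref{T2h}]
Theorem \ref{T2h} follows from Proposition \ref{generate} and Lemma \ref{count}. By \eqref{uct}, it gives the statements about $H^{i,J_i}(G)$ in (1) and (2).

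Let $G'$ be $G$ with an isolated vertex added. Then $\beta_n(G')=\beta_n(G)$ for $n\geq3$, so $|T_i(G')|=|T_i(G)|$ for admissible $M$. By (F4),
\begin{equation}\label{isolated}
H^{i,J_i(G')}(G')=\bigoplus_{\delta=0}^kH^{i,J_i(G)+\delta}(G).
\end{equation}
Hence $\Hom(H^{i,J_i+1}(G),M)=0$ for all admissible $M$. This finishes (1) and (2).

We prove (3) for all $i\geq1$ and all graphs, by induction on the number of edges. It holds for $i=1$ by Theorem \ref{T1} and (F2), and it holds for graphs with a loop or with no edges. In the remaining cases use the exact sequence $H^{i-1,j}(G/e)\to H^{i,j}(G)\to H^{i,j}(G-e)$ and the equality $J_{i-1}(G/e)=J_i(G)$.
\end{proof}

\begin{corollary}
Let $m\geq5$, $m\neq6,8$, let $i\geq2$, and let $G$ be a simple graph.
\begin{enumerate}
\item[(i)] $H^{i,J_i}_{\A_m}(G)$ has torsion if and only if $G$ has a 2-connected subgraph with exactly $i+2$ vertices. It is infinite if and only if $G$ has one with exactly $i+3$ vertices.
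\item[(ii)] $H^{v-2,m}_{\A_m}(G)=\Z_m^{\beta(G)}$ if $v\geq4$.
\item[(iii)] $H^{i,J_i}_{\A_m}(K_n)=\Z^{(i+1)!\binom n{i+3}}\oplus\Z_m^{\,i!\binom n{i+2}}$.
\end{enumerate}
\end{corollary}
\begin{proof}
Use Theorem \ref{T2}(1), together with $J_{v-2}=m$ and $\beta(K_n)=(n-2)!$.
\end{proof}

\section{Examples over $\A_4$, $\A_6$ and $\A_8$}

The three exceptions in Theorem \ref{T2} cannot be removed.

\begin{proposition}
Let $i\geq2$. For $m=4$ and $m=6$ we have $H^{i,J_i+1}_{\A_m}(K_{2i+m/2})\neq0$. For each of $m=4,6,8$ there is a graph for which $H^{i,J_i}_{\A_m}(G)$ is not isomorphic to $\Z^{\beta_{i+3}}\oplus\Z_m^{\beta_{i+2}}$.
\end{proposition}
\begin{proof}
Let $m=2r$, $M=\Z_2$ and $|V|=2i+r$. For a set $W$ of $r$ vertices, let $\Delta_W$ be the sum of the $r!$ monomials in its variables with exponents $0,1,\dots,r-1$. Put
$$\gamma=\sum_s\Delta_{W(s)}\,g_s,$$
where $s$ runs over the matchings of $K_V$ with $i$ edges, and $W(s)$ is the set of unmatched vertices.

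In $\partial\gamma$, a matching with $i-1$ edges has the coefficient $\sum_{e\subset W}h_e\Delta_{W-e}$, where $W$ is the set of its $r+2$ unmatched vertices. Every monomial here has exponents $0,1,\dots,r-1,a,k-a$ for some $a\leq r-1$. It occurs exactly twice, because $e$ joins the vertex with exponent $k-a$ to either of the two vertices with exponent $a$. So $\gamma$ is a cycle. Its grading is $J_i+2r-2-\binom r2$, which is $J_i+1$ for $r=2,3$ and $J_i$ for $r=4$.

The iterated residue of $\gamma$ along a matching $s$ is $\Delta_{W(s)}$. This is not a boundary, since its degree is less than $k$. So $\gamma$ is nonzero in homology, and the first statement follows from \eqref{uct}.

For $m=4,6$, add an isolated vertex to $K_V$. By \eqref{isolated} and Lemma \ref{count}, the group $T_i$ of the new graph is larger than the formula would allow. For $m=8$, the iterated residue of a polygon class along $s$ is attached to a set of at most three vertices, which contains the $i\geq2$ contracted edges. So each of its monomials involves at most one variable of $W(s)$. Hence $\gamma\notin\bigoplus\Sigma^i_U$, and again $T_i(K_V)$ is too large.
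\end{proof}

For $i=1$, the 2-torsion over $\A_4$ and $\A_6$ reflects the topology of the clique complex. For example, the octahedron contains no $K_4$, but it has $H^{1,14}_{\A_4}=\Z_2$ by Theorem \ref{T1}(2). We do not know whether the 2-primary torsion left open in Theorem \ref{T2}(2) has a similar description, or whether it can contain elements of order four beyond those in $\Z_m^{\beta_{i+2}}$. The groups $H^{i,2(v-i)-1}_{\A_3}(G)$ with $i\geq2$ also remain to be determined.

\end{document}
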